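# Exact Number-Phase Trajectories for Damped Anharmonic Oscillators and Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stochastic phase-space methods lose their accuracy or their stability when a Kerr nonlinearity dominates the damping. The number-phase Wigner method postpones this failure for one oscillator, at the price of two approximations and signed initial weights. We give a number-phase representation that needs none of these, and use its moments to unravel the driven, damped Bose-Hubbard lattice exactly. When the damping exceeds a threshold that is independent of the nonlinearity, every trajectory stays bounded for all time. We then remove the threshold. For any nonzero damping and any tunnelling, a sufficiently weakly driven lattice can be simulated at a cost polynomial in the inverse error and independent of lattice size, integration time and nonlinearity. Neither method needs thermal noise or a Fock cutoff.

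## I. Introduction

Phase-space representations replace a master equation by an average over trajectories with a few variables per mode. The positive-P representation does this exactly [1], but a Kerr nonlinearity $\chi$ makes its trajectories unstable [2], a problem that stochastic gauges only partly cure [3]. On driven lattices, Deuar *et al.* found empirically that stable integration needs a damping rate $\gamma\gtrsim\chi$, even for very weak driving [4].

Hush, Carvalho and Hope approached the regime $\gamma\ll\chi$ with a number-phase Wigner representation [5], which they later applied to controlled systems [6]. Their trajectories reproduce the revival of a damped anharmonic oscillator. However, the derivation truncates a square root and drops a nonlocal term, a coherent state must be sampled with negative weights, and no error bound is given. The undriven oscillator can also be solved analytically [7–10], so the real test for such a method is a lattice with tunnelling and driving.

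Existing guarantees for such lattices need thermal noise or little nonlinearity. González-García *et al.* simulate arbitrary on-site interactions when both loss and incoherent gain exceed twice the coupling between sites [11]. Coherent-state propagation is efficient for few or weak Kerr gates [12]. Kuo *et al.* treat stationary states with incoherent pumping and an inverse-polynomially small Kerr term, and ask how hard the Bose-Hubbard model with linear loss can be [13]. For qubits, jump processes become free of the sign problem above a noise threshold [14,15]. The Heisenberg-picture method of Slezak *et al.* [15], whose threshold applies to unital noise, is the closest to ours.

This paper gives guarantees for pure loss and arbitrary nonlinearity. Section II makes the unravelling of Ref. [5] exact and positive, and derives operator correspondences for a lattice. Sections III and IV turn these into two sampling methods. All results are analytic.

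Several tools are borrowed. Rescaling a hierarchy so that its coefficients become probabilities follows the stochastic cascades of Le Jan and Sznitman [16]. Cancellation between trajectories is used in fermionic Monte Carlo [17]. Schuch *et al.* observed that particle transport can be bounded independently of the interaction [18].

## II. Number-Phase Representation

Consider first the problem of Ref. [5],
$$\partial_t\hat\rho=\mathcal L\hat\rho=-i\tfrac{\chi}{2}[\hat n^2,\hat\rho]+\gamma\mathcal D[\hat a]\hat\rho ,\tag{1}$$
where $\mathcal D[\hat a]\hat\rho=\hat a\hat\rho\hat a^\dagger-\frac12\{\hat n,\hat\rho\}$. We keep the half-integer variable $n\in\{0,\frac12,1,\dots\}$ of that work, but change the weight given to each coherence. We write $\hat\rho=\sum_n\int d\phi\,P(n,\phi)\hat\Lambda(n,\phi)$ with
$$\hat\Lambda(n,\phi)=\sum_{k=-n}^{n}\frac{n!\,e^{2ik\phi}}{\sqrt{(n+k)!(n-k)!}}\,|n+k\rangle\langle n-k| .\tag{2}$$
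Here $k$ runs in unit steps, half-integer factorials are Gamma functions, and $\hat\Lambda=0$ for $n<0$. Comparing matrix elements gives three properties.

i) A coherent state has a positive distribution,
$$P(n,\phi)=e^{-|\alpha|^2}\frac{|\alpha|^{2n}}{n!}\,\delta(\phi-\arg\alpha),$$
with total mass $1+\operatorname{erf}|\alpha|<2$.

ii) The operator correspondences are
$$\hat n\hat\Lambda=(n-\tfrac i2\partial_\phi)\hat\Lambda,\qquad \hat\Lambda\hat n=(n+\tfrac i2\partial_\phi)\hat\Lambda,\qquad \hat a\hat\Lambda(n,\phi)\hat a^\dagger=n\hat\Lambda(n-1,\phi).$$

iii) If $m=n-(p+q)/2$ is a non-negative integer, then
$$\mathrm{Tr}[\hat a^{\dagger p}z^{\hat n}\hat a^q\hat\Lambda]=\frac{n!}{m!}\,z^m e^{i(q-p)\phi}.\tag{3}$$
Otherwise the trace vanishes.

By ii),
$$\mathcal L\hat\Lambda=-\chi n\,\partial_\phi\hat\Lambda+\gamma n[\hat\Lambda(n-1,\phi)-\hat\Lambda(n,\phi)].$$
This is the generator of
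$$d\phi=-\chi n\,dt,\qquad dn=-dN_t,\tag{4}$$
where $N_t$ jumps at rate $\gamma n$. Thus (4) unravels (1) with no approximation, and the phase diffusion of Ref. [5] does not appear. At $z=1$ the modulus of (3) cannot increase along a trajectory, so the mean square of a moment estimator never exceeds its initial value.

We now turn to $M$ coupled oscillators,
$$\partial_t\hat\rho=-i[\hat H,\hat\rho]+\sum_j\gamma_j\mathcal D[\hat a_j]\hat\rho,$$
$$\hat H=\sum_j\big[h_j(\hat n_j)+F_j\hat a_j^\dagger+F_j^*\hat a_j\big]+\sum_{i\ne j}J_{ij}\hat a_i^\dagger\hat a_j ,\tag{5}$$
with $h_j(n)=\Delta_jn+\chi_jn^2/2$ and $J_{ij}=J_{ji}^*$. From now on $\gamma,F,\chi,J$ denote bounds:
$$\gamma_j\ge\gamma,\qquad |F_j|\le F,\qquad |\chi_j|\le\chi,\qquad \sum_i|J_{ij}|\le J .$$

On the lattice we propagate the observables in (3), which are generating functions in number and Fourier components in phase. For $x=(p,q,z)$ with all $|z_j|\le1$, define
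$$\hat O_x=\prod_j\hat a_j^{\dagger p_j}z_j^{\hat n_j}\hat a_j^{q_j},\qquad m_t(x)=\mathrm{Tr}[\hat O_x\hat\rho(t)].$$
We write $s_j=p_j+q_j$ and $u_j=|1-z_j|$, and call $s=\sum_js_j$ the degree. When every $z_j=1$, $\hat O_x$ is a normally ordered monomial.

For one mode,
$$\hat a\hat O_{p,q}=p\hat O_{p-1,q}+z\hat O_{p,q+1},\qquad \hat O_{p,q}\hat a^\dagger=q\hat O_{p,q-1}+z\hat O_{p+1,q},$$
$$\hat n\hat O=(p+z\partial_z)\hat O,\qquad \hat O\hat n=(q+z\partial_z)\hat O,\qquad \hat a^\dagger\hat O\hat a=\partial_z\hat O .$$
Applying these to (5) gives
$$\partial_tm_t(x)=\Big(i\Omega-\Gamma+\sum_jv_j\partial_{z_j}\Big)m_t(x)+\sum_yc(x,y)\,m_t(y),\tag{6}$$
where
$$\Omega=\sum_j[h_j(p_j)-h_j(q_j)],\qquad \Gamma=\tfrac12\sum_j\gamma_js_j,\qquad v_j=i\chi_j(p_j-q_j)z_j+\gamma_j(1-z_j).$$
The jumps $x\to y$ leave $z$ unchanged. With $e_j$ a unit vector, they are:

| Change in $p$ | Change in $q$ | $c(x,y)$ |
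|---|---|---|
| $e_i-e_j$ | $0$ | $iJ_{ij}p_j$ |
| $0$ | $e_j-e_i$ | $-iJ_{ij}q_i$ |
| $e_i$ | $e_j$ | $iJ_{ij}(z_j-z_i)$ |
| $-e_j$ | $0$ | $iF_j^*p_j$ |
| $0$ | $-e_j$ | $-iF_jq_j$ |
| $e_j$ | $0$ | $iF_j(1-z_j)$ |
| $0$ | $e_j$ | $-iF_j^*(1-z_j)$ |

The flow $dz_j/d\tau=v_j$ is linear and preserves the unit disc. The nonlinearity enters only through this flow and the phase $\Omega$, which is why our bounds can be independent of it.

Finally, we must exclude boundary terms of the kind that spoil positive-P simulations. Let $G_p=m(p,p,1)$ and $|p|=\sum_jp_j$. We say that a state has *amplitude* $r$ if $G_p\le r^{2|p|}$ for all $p$. Examples are coherent states with $|\alpha_j|\le r$, states with at most $r^2$ particles per site, and their mixtures. For such a state the Cauchy-Schwarz inequality gives
$$|m(x)|\le\sqrt{G_pG_q}\le r^s.\tag{7}$$

For the proof only, project $\hat H$ and the initial state onto total number at most $L$. The operators defining $G_p$ commute with this projection, so (6) and (7) give
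$$\dot G_p\le-\gamma|p|G_p+2\sqrt{G_p}\sum_jp_j\Big(F\sqrt{G_{p-e_j}}+\sum_i|J_{ij}|\sqrt{G_{p-e_j+e_i}}\Big).$$
Suppose the initial state has amplitude $R(0)$, and that $R(t)>0$ satisfies
$$\dot R/R+\gamma/2\ge J+F/R.\tag{8}$$
At any $p$ maximising $G_p/R^{2|p|}$, the derivative of this ratio is non-positive. Hence the state has amplitude $R(t)$ at time $t$.

A solution of (8) always exists. On a finite time interval, all moments of the total number are therefore bounded uniformly in $L$, and the population near the cutoff falls faster than any power of $L$. The cutoff alters only the drive acting on the top shell, a term of size $O(\sqrt L)$. By Duhamel's formula and trace-norm contractivity the truncated solutions converge, and the uniform bounds make all their moments converge too. The limit, which we take as the solution of (5), obeys (6) and the same amplitude bound.

## III. Bounded-Weight Sampling

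The amplitudes $c(x,y)$ are complex, so trajectories must carry weights. We now show that these can be reduced to pure phases. In cost estimates we count real arithmetic, elementary functions, inversion of an explicit monotone function, and evaluation of an initial moment as basic operations.

**Result 1.** *Let the initial state have amplitude $r>0$. Suppose one of the numbers*
$$\eta_1=\frac2\gamma\Big(\frac{1+4r^2}{1+2r^2}J+\frac Fr\Big)(1+4r^2),$$
$$\eta_2=\frac2\gamma\Big(J+\frac Fr\Big)\Big(1+\frac{2\chi r^2}{\gamma}\Big),$$
$$\eta_3=2t\Big(2J+\frac Fr\Big)(1+4er^2)$$
*is less than one, and call it $\eta$. Then every normally ordered moment of degree $s$ at time $t$ is the exact mean of a trajectory estimator of modulus at most $(4r)^s$. A trajectory makes at most $\eta/(1-\eta)$ jumps on average. In the first two cases the stationary state is unique, and the same statements hold for it.*

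A trajectory runs backwards from the observable, with physical time $t'=t-\tau$. Let $x_\tau$ denote the flow without jumps. Choose a positive function $V(x,t')$ and define
$$D=\Gamma-\frac{d}{d\tau}\ln V(x_\tau,t-\tau),\qquad B=\sum_y|c(x,y)|\frac{V(y,t')}{V(x,t')}.$$
We require, for all $x$ and $0\le t'\le t$,
$$|m_{t'}(x)|\le V(x,t'),\qquad D\ge0,\qquad B\le\eta D .\tag{9}$$
The trajectory is generated as follows.

i) Between events, $z$ follows the flow and a phase $\theta$, initially zero, advances at rate $\Omega$.

ii) Events occur at rate $D$. The probability of no event up to $\tau$ is explicit: $S(\tau)=e^{-\Gamma\tau}V(x_\tau,t-\tau)/V(x,t)$.

iii) At an event, $x$ jumps to $y$ with probability $|c(x,y)|V(y)/[D\,V(x)]$, and $\theta$ increases by $\arg c(x,y)$. With the remaining probability the trajectory is discarded and scores zero.

iv) A trajectory that reaches $\tau=t$ at the point $x'$ scores $V(x,t)\,e^{i\theta}m_0(x')/V(x',0)$, where $x$ is its starting point.

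To see that the mean score is $m_t(x)$, put $f=m/V$ and integrate (6) along the flow:
$$f_t(x)=S(t)e^{i\Omega t}f_0(x_t)+\int_0^t d\tau\,S(\tau)e^{i\Omega\tau}\sum_yc(x_\tau,y)\frac{V(y,t-\tau)}{V(x_\tau,t-\tau)}f_{t-\tau}(y).\tag{10}$$
Iterating (10) $k$ times gives the contribution of all trajectories with fewer than $k$ jumps, plus a remainder. Since $|f|\le1$, the remainder is bounded by the probability of making $k$ jumps. Each event is a jump with probability $B/D\le\eta$, so
$$\Pr[\text{at least }k\text{ jumps}]\le\eta^k.\tag{11}$$
The estimator is therefore unbiased, and its modulus is at most $V(x,t)$. Summing (11) bounds the mean number of jumps.

It remains to find $V$. Where $s_j\ge1$, a strong nonlinearity can move $z_j$ rapidly around the disc. Where $s_j=0$, it has no effect and $u_j$ decays at rate $\gamma_j$. We therefore take $V=\prod_jV_j$ with
$$V_j=\begin{cases}A\,R(t')^{s_j},&s_j\ge1,\\ 1+b(t')\,u_j,&s_j=0,\end{cases}\qquad 0\le b\le\frac{A-1}{2},\tag{12}$$
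so that $1\le1+bu_j\le A$.

Removing a ladder operator multiplies $V$ by at most $1/R$. Adding one at site $j$ multiplies it by $R_j$, where $R_j=R$ if $s_j\ge1$ and $R_j=AR/(1+bu_j)$ otherwise. Using $R_j\le AR$ and $|z_i-z_j|\le u_i+u_j$ in the table, we find
$$B\le g\sum_j(s_j+2RR_ju_j),\qquad g=AJ+F/R .$$
Let $U=\sum_{j:s_j=0}u_j/(1+bu_j)$. Since $u_j\le2s_j$ on the other sites,
$$B\le g(1+4R^2)\,s+2AR^2g\,U,\qquad D\ge\Big(\frac\gamma2+\frac{\dot R}{R}\Big)s+(\gamma b+\dot b)\,U.\tag{13}$$

For the first case of Result 1, take $R=r$, $A=(1+4r^2)/(1+2r^2)$ and $b=(A-1)/2$. In (13), the ratio of the coefficients of $s$ and the ratio of those of $U$ both equal $\eta_1$.

For the third case, take $A=2$, $b=t'/(2t)$ and $R=re^{b}$. Both ratios are then at most $\eta_3$.

For the second case, use instead $V=r^s\exp(\lambda\sum_ju_j)$ with $\lambda=\gamma r^2/(\gamma+2\chi r^2)$. The flow obeys $du_j/d\tau\le-\gamma u_j+\chi s_j$, so
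$$B\le\Big(J+\frac Fr\Big)\Big(s+2r^2\sum_ju_j\Big),$$
$$D\ge\Big(\frac\gamma2-\lambda\chi\Big)s+\lambda\gamma\sum_ju_j=\frac{\lambda\gamma}{2r^2}\Big(s+2r^2\sum_ju_j\Big).$$
The ratio of these bounds is $\eta_2$.

In each case $\eta<1$ implies (8), with $R=r$ in the second. Hence $|m|\le R^s\le V$, which completes (9). For a monomial, $V(x,t)\le(2\sqrt e\,r)^s\le(4r)^s$.

In the first two cases $V$ does not depend on time, so a trajectory can be run forever. It makes finitely many jumps, and $D$ is bounded away from zero while $s\ge1$. It is therefore either discarded or ends with $s=0$, after which $\theta$ is constant and $z\to1$. Its score converges to $0$ or $V(x)e^{i\theta}$, whatever the initial state of amplitude $r$.

The operators $\hat O_x$ with $z=0$ give all Fock matrix elements, and the mean number stays bounded. Hence $\hat\rho(t)$ converges in trace norm to a common stationary state. Any state with bounded total number has amplitude $r$ after mixing with enough vacuum, and such states are dense. By linearity and contractivity every state converges to the same limit. This proves Result 1.

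Each jump involves at most one new site. If sites have a bounded number of neighbours, the expected cost of a trajectory at fixed $\eta$ is thus independent of $M$, $t$ and $\chi$.

## IV. Sampling at Arbitrarily Weak Damping

At long times Result 1 needs $\gamma>2J$, because it ignores interference between tunnelling paths. Our second method restores this interference by letting trajectories cancel at regular intervals.

**Result 2.** *Let the sites form any finite subset of $\mathbb Z^d$, with nearest-neighbour tunnelling. For every $\gamma>0$ and $J>0$ there are positive constants $r,F_0,T,\nu$, depending only on $d,J,\gamma$, with the following property. Suppose $F\le F_0$ and the initial state has amplitude $r$, as the vacuum does. Then any normally ordered moment of fixed degree $s$ can be estimated to root-mean-square error $\epsilon$ at expected cost $O(\epsilon^{-\nu})$, uniformly in $M$, $t$, $\chi_j$ and $\Delta_j$. The stationary state is unique, and for $t\ge T$ the moment lies within $2^{1-t/T}r^s$ of its stationary value.*

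We first show that physical moments decay for any $J/\gamma$. We then convert this decay into a bound on the coefficients of the evolved observable, and finally sample those coefficients.

*Decay of moments.* Define $\kappa$ by $4J\sinh(\kappa/2)=\gamma$. With $|\cdot|$ the $\ell^1$ distance, let $W=\sum_{k\in\mathbb Z^d}e^{-\kappa|k|}$. For sites $j_1,\dots,j_k$ put
$$Q=\sum_{i_1,\dots,i_k}\Big(\prod_{l=1}^ke^{-\kappa|i_l-j_l|}\Big)\langle\hat a^\dagger_{i_1}\cdots\hat a^\dagger_{i_k}\hat a_{i_k}\cdots\hat a_{i_1}\rangle .$$
The terms $h_j(\hat n_j)$ leave $Q$ unchanged, and loss contributes at most $-k\gamma Q$ to $\dot Q$.

Tunnelling acts on one index $l$ at a time. With the other indices fixed, it contributes $i\sum_{j,j'}J_{jj'}(w_{j'}-w_j)Z_{jj'}$. Here $w_j=e^{-\kappa|j-j_l|}$, and $Z_{jj'}=\langle\cdots\hat a_j^\dagger\hat a_{j'}\cdots\rangle$ is a positive semidefinite matrix. Neighbours satisfy $|w_j-w_{j'}|\le2\sinh(\kappa/2)\sqrt{w_jw_{j'}}$, so this contribution is at most $(\gamma/2)\sum_jw_jZ_{jj}$. Bounding the drive by Cauchy-Schwarz, we obtain
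$$\dot Q\le-\tfrac12k\gamma Q+2F\sqrt W\sum_l\sqrt{Q\,Q^{(l)}},$$
where $Q^{(l)}$ omits the site $j_l$.

For an initial amplitude $r_{\rm in}$, set
$$\varrho(t)=\sqrt W\,\big(r_{\rm in}e^{-\gamma t/4}+4F/\gamma\big).\tag{14}$$
Then $Q(0)\le\varrho(0)^{2k}$ and $\dot\varrho=-\gamma\varrho/4+F\sqrt W$. The maximum argument following (8), applied to $Q/\varrho^{2k}$, shows that $Q\le\varrho^{2k}$ at all times. Since $Q\ge G_p$ for $p=\sum_le_{j_l}$, the state has amplitude $\varrho(t)$.

*Choice of constants.* For a time $T$ define
$$\mu=8J+4\gamma,\quad r_0=\tfrac12e^{-\mu T},\quad F_0=\tfrac14\gamma r_0e^{-\gamma T/8},\quad \sigma=2\sqrt W\,r_0e^{-\gamma T/8},$$
$$K=\lceil2\log_2(1/\sigma)\rceil,\qquad r_1=\frac{r_0}{K+1},\qquad r=\frac{r_1}{\sqrt{8(3K)^d}} .$$
As $T$ grows, $K$ grows linearly. Thus $r/r_0$ falls as a power of $T$, while $\sigma/r_0$ falls exponentially. We fix $T$ so large that
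$$K\ge3,\qquad 38\sigma\le r,\qquad \sqrt W\,r\le r_0/2.\tag{15}$$
By (14), a state of amplitude $r$ has amplitude $r_0$ at all later times. A state of amplitude $r_0$ has amplitude $\sigma$ at all times after $T/2$.

*One block.* Start from a monomial $x$ of degree $s\ge1$, and run the trajectories of Sec. III for a time $T'\le T$. Use (12) with $A=2$, $R=r_0e^{\mu t'}\le\frac12$ and $b=2R^2$. Since $g\le\mu/4$, Eq. (13) gives $\eta=\frac12$. Condition (8) holds, and $V(x,T')\le1$.

At the end point $x'=(p,q,z)$, expand
$$\hat O_{x'}=\sum_{l}\prod_j\frac{(z_j-1)^{l_j}}{l_j!}\,\hat O_{(p+l,\,q+l,\,1)} .$$
Sample one term by drawing each $l_j$ from a Poisson distribution of mean $r_0^2u_j$, and divide by its probability. The trajectory then returns a single monomial $\omega\hat O_y$, with
$$|\omega|\,r_0^{s(y)}\le V(x,T')\,\frac{r_0^{s(x')}e^{r_0^2\sum_ju_j}}{V(x',0)}\le1.\tag{16}$$
Here we used $e^{r_0^2u_j}\le1+2r_0^2u_j\le2$. Discarded trajectories have $\omega=0$.

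Let $C_y$ be the mean coefficient of $\hat O_y$ in this output. For every initial state of amplitude $r_0$,
$$m_{T'}(x)=\sum_yC_y\,m_0(y),\qquad \sum_y|C_y|\,r_0^{s(y)}\le1.\tag{17}$$

*Cancellation.* Now let $T/2\le T'\le T$, and define $\Phi(\beta,\alpha)=\sum_yC_y\beta^{p(y)}\alpha^{q(y)}$. By (17), $\Phi$ is holomorphic and bounded by one when all $|\alpha_j|,|\beta_j|\le r_0$. For $\beta=\alpha^*$ it equals $m_{T'}(x)$ for a coherent initial state, so there $|\Phi|\le\sigma^s$.

Take independent $\alpha,\beta$ with entries of modulus at most $r_1$. Put $\xi=(\alpha+\beta^*)/2$, $\zeta=(\alpha-\beta^*)/(2i)$ and
$$\psi(w)=\Phi(\xi^*+w\zeta^*,\,\xi+w\zeta).$$
Then $\psi(i)=\Phi(\beta,\alpha)$. On the disc $|w|\le K$ we have $|\psi|\le1$, and on its real diameter $|\psi|\le\sigma^s$.

The two-constants theorem [19] bounds $\ln|\psi|$ at an interior point by the average of its boundary bounds under harmonic measure. In the upper half-disc, the arc has harmonic measure $(4/\pi)\arctan(1/K)\le2/K$ as seen from $i$. Therefore
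$$|\Phi(\beta,\alpha)|\le\sigma^{s(1-2/K)}\le(2\sigma)^s.$$
Parseval's identity on the torus $|\alpha_j|=|\beta_j|=r_1$ now gives
$$\sum_y|C_y|^2r_1^{2s(y)}\le(2\sigma)^{2s}.\tag{18}$$

*Counting monomials.* Each jump involves at most one new site, adjacent to a site already visited. After at most $Ks$ jumps, the output is supported on a forest with at most $Ks$ edges, rooted at the sites of $x$. Let $\mathcal Y$ be the set of monomials supported on such forests. By (11), an output falls outside $\mathcal Y$ with probability at most $2^{-Ks}\le\sigma^{2s}$.

To count the monomials of degree $k$ in $\mathcal Y$, list their factors along depth-first tours of the trees. There are at most $2^{s+k}$ ways to share the factors among the trees, and $2^k$ ways to mark each as $\hat a$ or $\hat a^\dagger$. The successive displacements, starting from the roots, have total length at most $2Ks$. The number of such sequences is at most
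$$e^{2s}\Big(\sum_{j\in\mathbb Z^d}e^{-|j|/K}\Big)^k\le e^{2s}(3K)^{dk}.$$
Our choice of $r$ then gives
$$\sum_{y\in\mathcal Y}(r/r_1)^{2s(y)}\le(2e^2)^s\sum_{k\ge0}2^{-k}\le36^s.\tag{19}$$

*Resampling.* Average $N=\lceil\sigma^{-2s}\rceil$ independent outputs and collect like terms. This gives unbiased estimates $\tilde C_y$ of $C_y$. By (16),
$$\mathbb E\sum_y|\tilde C_y-C_y|^2r_1^{2s(y)}\le1/N\le\sigma^{2s}.\tag{20}$$
Define $X=r^{-s}\sum_y|\tilde C_y|r^{s(y)}$. The sum is bounded by three pieces.

i) The terms $|C_y|$ on $\mathcal Y$ contribute at most $(12\sigma)^s$, by Cauchy-Schwarz with (18) and (19).

ii) The terms $|\tilde C_y-C_y|$ on $\mathcal Y$ contribute at most $(6\sigma)^s$ in root mean square, by (19) and (20).

iii) Outputs outside $\mathcal Y$ contribute at most $\sigma^s$ in root mean square, by (16) and the probability bound above.

Together with (15), these give
$$\sqrt{\mathbb E X^2}\le(19\sigma/r)^s\le2^{-s}.\tag{21}$$

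For $t\ge T$, divide the evolution into $\lceil t/T\rceil$ equal blocks, each of length between $T/2$ and $T$. After each block, select one monomial $y$ with probability proportional to $|\tilde C_y|r^{s(y)}$. Multiply a running weight by $X\tilde C_y/|\tilde C_y|$, and start the next block from $y$. If $X=0$, score zero. On reaching the identity or time zero, score the weight times $m_0(y)/r^{s(y)}$.

The state has amplitude $r_0$ throughout, so (17) applies to every block. The mean score is therefore $m_t(x)/r^s$, and by (21) its mean square is at most one.

Let $s^{(1)},s^{(2)},\dots$ be the degrees at the start of successive blocks, and let $\ell=\lceil\log_2(1/\epsilon)\rceil$. We abandon a run, scoring zero, before any block that would take $\sum_is^{(i)}$ above $\ell$. By (21), $\prod_i2^{s^{(i)}}X_i$ is a non-negative supermartingale. The abandoned runs would thus have contributed at most $2^{-\ell}\le\epsilon$.

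A run now has expected cost $\sigma^{-2\ell}\,\mathrm{poly}(\ell)$. Averaging $\epsilon^{-2}$ runs estimates the moment with error at most $2\epsilon r^s\le\epsilon$, at cost $O(\epsilon^{-K-3})$. For $t<T$, one block suffices, since $|\omega\,m_0(y)|\le1$.

Finally, the initial state affects only runs that have not reached the identity. By (21) their mean absolute weight is at most $2^{-t/T}$. Two initial states of amplitude $r$ therefore give moments differing by at most $2^{1-t/T}r^s$. The bound on the score shows that $\hat\rho(t)$ itself has amplitude $r$ for $t\ge T$, so it may serve as one of the two states, and the moments converge. Uniqueness follows as in Sec. III. This proves Result 2, with $\nu=K+3$.

## V. Comparison with Other Methods

For the oscillator of Ref. [5], Eq. (4) is exact through every revival, for any damping and any coherent amplitude.

For a driven lattice starting from vacuum, setting $r=\frac12$ in $\eta_1$ gives the sufficient condition
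$$\gamma>8F+\tfrac{16}{3}J.\tag{22}$$
It holds on any graph, for any nonlinearity and any disorder. It admits the ratio $\gamma/\chi=10^{-3}$ used in Ref. [5], which is three orders of magnitude outside the reported positive-P stability range [4]. Positive-P remains useful at strong drive and tunnelling when $\chi$ is small, where (22) fails.

The other two cases of Result 1 cover different regimes. The bound $\eta_2$ reaches large occupations, $r^2\sim\gamma/\chi$. At $\chi=J=0$ it requires only that $r$ exceed the resonant amplitude $2F/\gamma$. The bound $\eta_3$ applies without damping. For an undriven lattice it gives an integration time of order $1/[J(1+r^2)]$, so the number of accessible Kerr periods grows in proportion to $\chi/J$.

These regimes lie outside the separability argument of Ref. [11]. Take two identical undriven sites prepared in $|1,0\rangle$, for which $\eta_1=50J/(3\gamma)$. The state is a mixture of the vacuum and $\cos(Jt)|1,0\rangle-i\sin(Jt)|0,1\rangle$. Its partial transpose has a negative eigenvalue whenever $\sin 2Jt\ne0$, however large $\gamma$ is.

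Results 1 and 2 also give a partial answer to the question of Ref. [13]. Within their stationary regimes, low-order moments of the Bose-Hubbard model with linear loss are classically computable in polynomial time, for interactions of any strength.

Our methods estimate moments, whereas Ref. [11] samples the full number distribution and allows strong driving. The constants in Result 2 are also poor. For $J\gg\gamma$, the values of $F_0$ and $r$ obtained here are exponentially small and $\nu$ is large. That result establishes scaling, and Result 1 is the one suited to direct implementation.

## VI. Conclusion

Reweighting the number-phase kernel turns the approximate unravelling of the damped anharmonic oscillator into an exact and positive one. The associated moments obey a jump process on a driven lattice in which the nonlinearity causes no jumps of its own. Above an explicit damping threshold, this gives bounded, unbiased trajectories up to and including the stationary state. With cancellation between trajectories, any nonzero damping suffices at weak enough drive. In both cases the cost is independent of the lattice size, the integration time and the strength of the nonlinearity. Strong driving combined with strong nonlinearity remains open.
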